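\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IA}{{\mathbb A}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\ka}{{\mathcal A}}
\newcommand{\kc}{{\mathcal C}}
\newcommand{\kh}{{\mathcal H}}
\newcommand{\kk}{{\mathcal K}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kp}{{\mathcal P}}
\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\DD}{{\rm D}}
\newcommand{\Coh}{{\rm Coh}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\OO}{{\rm O}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Stab}{{\rm Stab}^\dagger}
\newcommand{\rk}{{\rm rk}}
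\newcommand{\ch}{{\rm ch}}

\begin{document}

\title{Abelian categories that detect derived equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The abelian category $\Coh(X)$ remembers a variety $X$ up to isomorphism \cite{Gabriel}, whereas its derived category $\Db(X)$ in general does not. Huybrechts asked for natural abelian categories that remember exactly as much as $\Db(X)$, and he found them for K3 surfaces. By \cite[Thm.\ 0.1]{H}, two complex projective K3 surfaces $X$ and $X'$ are derived equivalent precisely when
$$\ka_X(\exp(B+i\omega))\cong\ka_{X'}(\exp(B'+i\omega'))$$
for suitable complexified ample classes. The objects of $\ka_X(\exp(B+i\omega))$ are the complexes $E$ with $\kh^i(E)=0$ for $i\ne-1,0$, for which $\kh^{-1}(E)$ is torsion free with Harder--Narasimhan slopes $\leq(B.\omega)$ and $\kh^0(E)$ modulo torsion has Harder--Narasimhan slopes $>(B.\omega)$.

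This result leaves three questions open. Does it extend beyond K3 surfaces? Which of these categories are equivalent to each other? And can the category on $X$, which in \cite{H} depends on $X'$, be chosen once and for all?

A stability condition $\sigma=(Z,\kp)$ is called \emph{geometric} if all point sheaves $k(x)$ are stable of the same phase. Its heart is $\ka_\sigma:=\kp((0,1])$. On a K3 surface, the categories above are the hearts of the geometric stability conditions for which this phase is one \cite[Sect.\ 10]{BK3}. Geometric stability conditions are now known to exist in all dimensions \cite{Li,LL}, so their hearts are the obvious candidates in general. We prove

\begin{theorem}\label{ThmA}
Let $X$ be a smooth complex projective variety.
\begin{itemize}
\item[i)] One has $\Db(\ka_\sigma)\cong\Db(X)$ for every geometric stability condition $\sigma$ on $X$. Hence, for geometric $\sigma$ and $\sigma'$ on arbitrary smooth projective varieties $X$ and $X'$,
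$$\ka_\sigma\cong\ka_{\sigma'}~\Longrightarrow~\Db(X)\cong\Db(X').$$
\item[ii)] If $\dim(X)\leq2$ or $X$ is an abelian variety, then there is one geometric $\sigma$ on $X$ such that for all smooth projective $X'$
$$\Db(X)\cong\Db(X')~\Longleftrightarrow~\ka_\sigma\cong\ka_{\sigma'}\text{ for some geometric }\sigma'\text{ on }X'.$$
\end{itemize}
\end{theorem}

The two parts are Corollary \ref{CorAD} and Proposition \ref{PropDA}. The first rests on a version of Serre's vanishing theorem for noetherian $t$-structures (Proposition \ref{Serre}). In the second, one cannot require the points to have phase one on both sides, as this fails for elliptic surfaces (Remark \ref{RemPhase}). We do not know whether derived equivalence implies equivalence of geometric hearts for all varieties of dimension at least three.

For K3 surfaces the second question has a complete answer. The category $\ka_X(\exp(B+i\omega))$ depends only on the ray spanned by
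$$w:={\rm Im}(\exp(B+i\omega))=(0,\omega,(B.\omega))\in\widetilde H(X,\IR),$$
and this ray plays the role of a period. In Section \ref{SectTorelli} we show

\begin{theorem}\label{ThmB}
Let $B+i\omega$ and $B'+i\omega'$ be complexified real ample classes on K3 surfaces $X$ and $X'$. Then
$$\ka_X(\exp(B+i\omega))\cong\ka_{X'}(\exp(B'+i\omega'))$$
if and only if there is an orientation preserving Hodge isometry $g:\widetilde H(X',\IZ)\to\widetilde H(X,\IZ)$ with $g(w')\in\IR_{>0}\,w$.

The group of autoequivalences of $\ka_X(\exp(B+i\omega))$ is the group of orientation preserving Hodge isometries fixing $w$, modulo the subgroup generated by the reflections in algebraic $(-2)$-classes orthogonal to $w$.
\end{theorem}

This turns the third question into arithmetic. Call an ample class $H\in\NS(X)$ \emph{universal} if for all K3 surfaces $X'$
$$\Db(X)\cong\Db(X')~\Longleftrightarrow~\ka_X(\exp(iH))\cong\ka_{X'}(\exp(iH'))\text{ for some ample }H'.$$
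So one category serves all Fourier--Mukai partners, and there is no B-field on either side.

\begin{theorem}\label{ThmC}
Let $X$ be a K3 surface of Picard number $\rho$.
\begin{itemize}
\item[i)] If $\rho\geq3$, then up to automorphisms of $X$ all but finitely many primitive ample classes are universal.
\item[ii)] If $\rho=2$, then the rays of universal classes are dense in the ample cone.
\item[iii)] If $\rho=1$, then the ample generator is universal only if $X$ has no non-trivial Fourier--Mukai partner. Even with B-fields, a given category $\ka_X(\exp(B+i\omega))$ occurs on at most two K3 surfaces.
\end{itemize}
\end{theorem}

Thus, for $\rho\geq3$ almost every polarization will do in Huybrechts's theorem. Parts i) and ii) are proved in Section \ref{SectUniv} and part iii) in Section \ref{SectEx}. There we also show that exceptions do occur in i), and that for $\rho=2$ there can be infinitely many.

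\smallskip

Let us indicate what comes from earlier work. For the categories $\ka_X(\exp(B+i\omega))$ on a surface, Theorem \ref{ThmA}, i) follows from tilting theory \cite{HRS,BvdB}, as explained in \cite{H}. In Theorem \ref{ThmA}, ii), the implication `$\Rightarrow$' follows quickly from \cite{Li,FLZ} for abelian varieties and from \cite{Har} for K3 surfaces. Equivalences of explicit hearts on abelian threefolds were constructed by Piyaratne \cite{Pi}. Tilted hearts on twisted surfaces of Kodaira dimension zero are transported to Fourier--Mukai partners by Nuer, Tajakka and Tirabassi \cite{NTT}. The idea of comparing hearts through Bridgeland's covering map appears in \cite[Rem.\ 5.4]{H}, and Hartmann's results \cite{Har} allow us to carry it out. The lattice theory of Fourier--Mukai partners is due to Orlov \cite{Or}, Hosono--Lian--Oguiso--Yau \cite{HLOY} and Ma \cite{Ma}. See \cite{HP} for polarized versions.

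\smallskip

{\bf Conventions.} Varieties, including K3 surfaces, are smooth, connected and projective over $\IC$. Functors are $\IC$-linear, and exact if they go between triangulated categories. Stability conditions are numerical and satisfy the support property with respect to some quotient of the numerical Grothendieck group. A \emph{root} is a lattice vector of square $-2$.

\section{From abelian to derived equivalence}

Fix a variety $X$ and a very ample line bundle $\ko(1)$. If $\ka$ is the heart of a bounded $t$-structure on $\Db(X)$, we write $(\DD_\ka^{\leq0},\DD_\ka^{\geq0})$ for the $t$-structure and $H^i_\ka$ for its cohomology functors.

\begin{proposition}\label{Serre}
Suppose that $\ka$ is noetherian and that $k(x)\in\DD^{\leq0}_\ka$ for all closed points $x\in X$. Then every coherent sheaf $F$ satisfies $F(m)\in\DD^{\leq0}_\ka$ for $m\gg0$.
\end{proposition}

\begin{proof}
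We use induction on the dimension $d$ of the support of $F$. The assertion is stable under extensions. It therefore holds for $d=0$, and for $d>0$ we may assume by d\'evissage that $F$ is a torsion free sheaf on an integral subscheme $Y$ of dimension $d$. Choose $s,t\in H^0(X,\ko(1))$ with linearly independent restrictions to $Y$, and put
$$Q^i_m:=H^i_\ka(F(m)),\qquad i\geq1.$$

{\it Claim.} For every $0\ne u\in\IC s+\IC t$ there is an $m(u)$ such that $u:Q^i_m\to Q^i_{m+1}$ is an isomorphism for all $i\geq1$ and $m\geq m(u)$.

Indeed, $u:F\to F(1)$ is injective and its cokernel $F_u$ has support of dimension $<d$. By induction $H^i_\ka(F_u(m))=0$ for all $i\geq1$ and all $m$ beyond some $m_1$. So the maps in
$$Q^i_{m_1}\stackrel{u}{\longrightarrow}Q^i_{m_1+1}\stackrel{u}{\longrightarrow}Q^i_{m_1+2}\stackrel{u}{\longrightarrow}\cdots$$
are surjective. As $\ka$ is noetherian, they are eventually isomorphisms. Only finitely many $Q^i_{m_1}$ are non-zero, so the bound can be taken independent of $i$. This proves the claim.

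Let $m_0:=m(s)$. It suffices to show that $Q^i_{m_0}=0$ for all $i\geq1$. Otherwise ${\rm End}(Q^i_{m_0})$ is a non-zero finite dimensional $\IC$-algebra, and so $s^{-1}t-\lambda$ is not invertible in it for some $\lambda\in\IC$. Then $u:=t-\lambda s$ is not an isomorphism $Q^i_{m_0}\to Q^i_{m_0+1}$. Since $u$ commutes with the isomorphisms $s$, it is not an isomorphism $Q^i_m\to Q^i_{m+1}$ for any $m\geq m_0$. This contradicts the claim.
\end{proof}

The heart of a stability condition need not be noetherian, but this can be repaired by a small deformation.

\begin{corollary}\label{SerreStab}
Let $\sigma=(Z,\kp)$ be a stability condition and suppose that for some $\varepsilon>0$ all $k(x)$ lie in $\kp([\varepsilon,1])$. Then every coherent sheaf $F$ satisfies $F(m)\in\ka_\sigma$ for $m\gg0$.
\end{corollary}

\begin{proof}
Rotate $\sigma$ so that all phases decrease by $\varepsilon/2$. By Bridgeland's deformation theorem \cite{BSt}, there is a stability condition $\tau$ at distance $<\varepsilon/4$ from the result whose central charge takes values in $\IQ+i\IQ$. Its heart is noetherian by \cite[Prop.\ 5.0.1]{AP}, and
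$$\kp(\geq\varepsilon)\subset\kp_\tau(>0)\subset\kp(>0).$$
Proposition \ref{Serre}, applied to $\ka_\tau$, gives $F(m)\in\kp(>0)$ for $m\gg0$.

It remains to see that all sheaves lie in $\kp(\leq1)$. Let $0\ne E\in\kp(>1)$ and let $\kh^j(E)$ be its top cohomology sheaf. There is a non-zero morphism $E\to k(x)[-j]$ for some $x$. As $k(x)\in\kp(\leq1)$, this forces $j<0$. Hence there is no non-zero morphism from $E$ to a sheaf.
\end{proof}

The inclusion of a heart extends to an exact functor ${\rm real}:\Db(\ka)\to\Db(X)$. It is an equivalence if and only if every morphism $E\to F[k]$ with $E,F\in\ka$ and $k\geq2$ is a product of morphisms of degree one between objects of $\ka$, see \cite[3.1.10, 3.1.16, 3.1.17]{BBD}. The last step of the next proof is a variant of the fact that an essentially surjective realization functor is an equivalence, cf.\ \cite{CHZ}.

\begin{proposition}\label{Faithful}
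Suppose every coherent sheaf $F$ satisfies $F(m)\in\ka$ for $m\gg0$. Then ${\rm real}:\Db(\ka)\to\Db(X)$ is an equivalence.
\end{proposition}

\begin{proof}
Let $s_0,\ldots,s_n$ be a basis of $H^0(X,\ko(1))$. The sections $s_j^m$ have no common zero and define an exact Koszul complex
$$0\to\ko\to\ko(m)^{\oplus n+1}\to\cdots\to\ko((n+1)m)\to0.$$
Tensoring with it shows that a bounded complex of sheaves $F^\bullet$ is quasi-isomorphic to a bounded complex whose terms are sums of sheaves $F^i(jm)$ with $j\geq1$. Take $m\gg0$. We find that every object of $\Db(X)$ is represented by a bounded complex of sheaves that belong to $\ka$.

Now let $f:E\to F[k]$ with $E,F\in\ka$ and $k\geq2$. Complete it to a triangle $C\to E\to F[k]$ and represent $C$ by a complex as above. The stupid truncations of this complex form a triangle
$$C^{\geq0}\to C\to C^{<0}\quad\text{with}\quad C^{\geq0}\in\DD^{\geq0}_\ka,~C^{<0}\in\DD^{\leq-1}_\ka.$$
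Put $E':=H^0_\ka(C^{\geq0})$. The composition $E'\to C^{\geq0}\to C\to E$ is surjective in $\ka$, because $H^0_\ka(C^{<0})=0=H^0_\ka(F[k])$. Its composition with $f$ is zero. If $G\in\ka$ denotes its kernel, $f$ therefore factors as $E\to G[1]\to F[k]$. Conclude by induction on $k$.
\end{proof}

\begin{corollary}\label{CorAD}
If $\sigma$ is geometric, then $\Db(\ka_\sigma)\cong\Db(X)$. If also $\sigma'$ is geometric on $X'$, then every equivalence $\ka_{\sigma'}\cong\ka_\sigma$ extends to a Fourier--Mukai equivalence $\Db(X')\cong\Db(X)$.
\end{corollary}

\begin{proof}
After a shift the common phase of the points lies in $(0,1]$, so Corollary \ref{SerreStab} and Proposition \ref{Faithful} apply. The induced exact equivalence $\Db(X')\cong\Db(X)$ is of Fourier--Mukai type by \cite{Or}.
\end{proof}

\begin{remark}
Some hypothesis on the points is necessary. If the members of a full exceptional collection are shifted far enough apart, they generate a semisimple heart which supports stability conditions \cite[Sect.\ 3]{Mac}. In this way one obtains equivalent hearts on $\IP^3$ and on $\IP^1\times\IP^1$.
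\end{remark}

\section{From derived to abelian equivalence}

Let $H$ be an ample class on a surface $X$ and write $\deg(E):=({\rm c}_1(E).H)$. For $t>0$ the function
$$Z_t(E):=-\ch_2(E)+\frac{t^2H^2}{2}\rk(E)+it\deg(E)$$
on $\ka:=\ka_X(\exp(iH))$ defines a geometric stability condition $\sigma_t$, see \cite{AB} and \cite[Sect.\ 6]{MS}. We need a uniform version of a familiar large volume statement.

\begin{lemma}\label{LV}
Let $E$ be a pure sheaf of dimension one which is stable for the slope $\ch_2/\deg$. Put $d:=\deg(E)$ and $e:=\ch_2(E)$. If $t^2H^2/2>2|e|+d^2/(2H^2)$, then $E$ is $\sigma_t$-stable.
\end{lemma}

\begin{proof}
Let $0\to G\to E\to Q\to0$ be exact in $\ka$ with $G,Q\ne0$. Then $G$ is a sheaf, and the kernel $\kh^{-1}(Q)$ of the sheaf map $G\to E$ is torsion free. So the torsion subsheaf $G_0\subset G$ injects into $E$. If $G=G_0$, then $G$ has smaller phase than $E$ by stability of $E$.

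Suppose $\rk(G)>0$. The Harder--Narasimhan factors $G_j$ of $G/G_0$ have degrees $d_j>0$. As $\deg$ is non-negative on $\ka$, one has $\sum d_j\leq\deg(G)\leq d$. The Bogomolov inequality and the Hodge index theorem give $\ch_2(G_j)\leq d_j^2/(2H^2)$, and stability of $E$ gives $\ch_2(G_0)\leq|e|$. Hence
$$-{\rm Re}(Z_t(G))\leq|e|+\frac{d^2}{2H^2}-\frac{t^2H^2}{2}<-|e|.$$
Since $0<\deg(G)\leq d$, it follows that $-{\rm Re}(Z_t(G))/\deg(G)<e/d$. Again $G$ has smaller phase than $E$.
\end{proof}

Together with Corollary \ref{CorAD}, the following proves Theorem \ref{ThmA}.

\begin{proposition}\label{PropDA}
Suppose $\dim(X)\leq2$ or $X$ is an abelian variety. Then there is a geometric stability condition $\sigma$ on $X$ such that every Fourier--Mukai partner $X'$ admits an equivalence $\Phi:\Db(X')\cong\Db(X)$ for which $\sigma':=\Phi^{-1}(\sigma)$ is geometric. In particular, $\ka_{\sigma'}\cong\ka_\sigma$.
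\end{proposition}

\begin{proof}
{\bf i) Abelian varieties.} There is a numerical stability condition $\sigma$ on $X$ by \cite{Li}. Every partner of $X$ is an abelian variety \cite[Thm.\ 0.4]{HN}, and on an abelian variety all numerical stability conditions are geometric \cite[Thm.\ 1.1]{FLZ}. So any $\sigma$ and any $\Phi$ will do.

\smallskip

Curves have no non-trivial partners, and a surface has only finitely many \cite{BMac,Kaw}. If there is no non-trivial partner, take slope stability on a curve and any $\sigma_t$ on a surface. By \cite{BMac,Kaw} two cases remain.

\smallskip

{\bf ii) K3 surfaces.} For each partner $X_j$ let $v_j\in\widetilde H(X,\IZ)$ be the image of $(0,0,1)$ under some equivalence. The geometric stability conditions form an open subset of Bridgeland's component $\Stab(X)$, and the walls for the finitely many $v_j$ are locally finite \cite{BK3}. Choose a geometric $\sigma$ on none of these walls. By \cite[Sect.\ 1.2]{Har}, see also \cite[Sect.\ 7]{BM}, the $\sigma$-stable objects with Mukai vector $v_j$ and fixed phase have a fine moduli space. It is a K3 surface with second cohomology $v_j^\perp/\IZ v_j$, and the universal family induces an equivalence. By the Global Torelli theorem this surface is $X_j$.

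\smallskip

{\bf iii) Elliptic surfaces.} Here $X$ has a relatively minimal elliptic fibration and $K_X$ is numerically a non-zero multiple of the fibre class $f$. Let $\lambda$ be the smallest positive fibre degree of a divisor. Every partner is isomorphic to $J(b)$ for some $b$ prime to $\lambda$, where $J(b)$ is the relatively minimal model of ${\rm Pic}^b$ of the generic fibre \cite[Prop.\ 4.4]{BMac}.

Fix an ample class $H$. As $J(b)$ depends only on $b$ modulo $\lambda$, we may choose $b$ prime to $(H.f)$. By \cite[Sect.\ 4, Thm.\ 5.3]{BEll}, $J(b)$ is then a fine moduli space of $H$-stable sheaves on the fibres with ${\rm c}_1=f$ and $\chi=b$, and the universal sheaf induces an equivalence. On sheaves supported in fibres one has $\chi=\ch_2$. By Lemma \ref{LV}, all these sheaves, for the finitely many $b$ in question, are $\sigma_t$-stable for one large $t$. For fixed $b$ they have the same phase, as they lie in the heart and have the same class.
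\end{proof}

\begin{remark}\label{RemPhase}
Let $X$ and $X'$ be surfaces with $K_X$ not torsion. Then any equivalence $\ka_{X'}(\exp(B'+i\omega'))\cong\ka_X(\exp(B+i\omega))$ forces $X\cong X'$. Indeed, the point sheaves have no proper non-zero subobjects in these categories, so neither has the image $E$ of a point. Moreover, $E\otimes K_X\cong E$ by Corollary \ref{CorAD}. This excludes $E\cong F[1]$ with $F$ torsion free. So $\kh^0(E)\ne0$, and there is a non-zero morphism $E\to k(x)$, which must be an isomorphism. Now use \cite[Cor.\ 5.23]{HFM}.

Such surfaces can have non-trivial partners \cite{Ue}. Thus the theorem of \cite{H} does not hold verbatim for all surfaces, and the phase of the points of $X'$ has to be left free in Theorem \ref{ThmA}, ii).
\end{remark}

\section{A Torelli theorem for $\ka$}\label{SectTorelli}

From now on $X$ is a K3 surface. Let $N\subset\widetilde H(X,\IZ)$ be the algebraic part of the Mukai lattice, with pairing $\langle(r,\ell,s),(r',\ell',s')\rangle=(\ell.\ell')-rs'-r's$. It has signature $(2,\rho)$. Its positive planes are oriented by the real and imaginary parts of $\exp(B+i\omega)$ with $\omega$ ample, and a Hodge isometry is \emph{orientation preserving} if it respects these orientations. We shall use the following known results.

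\begin{itemize}
\item[(a)] If $\langle\exp(B+i\omega),\delta\rangle\notin\IR_{\leq0}$ for all roots $\delta\in N$ of positive rank, then $\langle\exp(B+i\omega),v(~)\rangle$ defines a geometric stability condition in $\Stab(X)$ with heart $\ka_X(\exp(B+i\omega))$. The assumption holds if $\omega^2>2$. See \cite[Lemma 6.2, Prop.\ 11.2]{BK3}.
\item[(b)] The group of autoequivalences that preserve $\Stab(X)$ and act trivially on $\widetilde H(X,\IZ)$ acts simply transitively on the points of $\Stab(X)$ with a given central charge \cite[Thm.\ 1.1]{BK3}.
\item[(c)] Every orientation preserving Hodge isometry $\widetilde H(X',\IZ)\cong\widetilde H(X,\IZ)$ is induced by an equivalence mapping $\Stab(X')$ to $\Stab(X)$. For $X=X'$ this is proved in the appendix of \cite{Har}. It is also shown there that universal families of Gieseker stable sheaves respect $\Stab$, which by \cite{Or} gives the general case.
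\item[(d)] For $\sigma\in\Stab(X)$, every primitive $v\in N$ with $v^2\geq-2$ is the Mukai vector of a $\sigma$-semistable object. See \cite[Thm.\ 6.8]{BM}, which builds on work of Yoshioka and Toda.
\end{itemize}

Fix $\ka:=\ka_X(\exp(B+i\omega))$ and $w=(0,\omega,(B.\omega))$. The space $w^\perp\subset N_\IR$ has signature $(1,\rho)$ and contains the isotropic vector $(0,0,1)$. Hence
$$\kc_w:=\{u\in w^\perp~|~u^2>0,~\rk(u)>0\}$$
is one of the two components of its positive cone. A Hodge isometry with $g(w')\in\IR_{>0}w$ preserves the orientation if and only if $g(\kc_{w'})=\kc_w$.

Let $\Delta_w$ be the set of roots of $N$ orthogonal to $w$, and let $W_w$ be the group generated by the corresponding reflections of $\widetilde H(X,\IZ)$. The hyperplanes $\delta^\perp$, $\delta\in\Delta_w$, are locally finite in $\kc_w$, since $\{u,w\}^\perp$ is negative definite for $u\in\kc_w$. As for any discrete hyperbolic reflection group, $W_w$ acts simply transitively on the chambers they cut out. No $\delta\in\Delta_w$ has rank zero, for $\omega$ is ample. Therefore
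$$\kk_w:=\{u\in\kc_w~|~\langle u,\delta\rangle>0\text{ for all }\delta\in\Delta_w\text{ with }\rk(\delta)>0\}$$
is a chamber. It is not empty, because by (a) it contains ${\rm Re}(\exp(B+it\omega))$ for $t\gg0$.

Any $u\in\kc_w$ is a positive multiple of ${\rm Re}(\exp(B_1+it\omega))$ for some $t>0$ and some $B_1$ with $(B_1.\omega)=(B.\omega)$. The imaginary part of this exponential is $tw$. Rescaling the real and imaginary parts of a central charge by positive numbers does not change the heart. So by (a), each $u\in\kk_w$ defines a stability condition
$$\sigma_u:=(\ka,\langle u+iw,v(~)\rangle)\in\Stab(X).$$

Both the ray of $w$ and the chamber $\kk_w$ can be read off from the Mukai vectors of the objects of $\ka$.

\begin{lemma}\label{Intrinsic}
{\rm i)} A linear form on $N_\IR$ is non-negative on $v(\ka)$ if and only if it is a non-negative multiple of $\langle w,~\rangle$.

{\rm ii)} A vector $u\in w^\perp$ with $u^2>0$ lies in $\kk_w$ if and only if $\langle u,v(E)\rangle<0$ for all $0\ne E\in\ka$ with $\langle w,v(E)\rangle=0$.
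\end{lemma}

\begin{proof}
As the $\sigma_u$ are stability conditions, $w$ and the elements of $\kk_w$ have the stated properties. For the converses fix $u_0\in\kk_w$.

i) By (d) for $\sigma_{u_0}$, every primitive $v\in N$ with $v^2>0$ and $\langle w,v\rangle>0$ lies in $v(\ka)$. The closure of the union of the rays through these vectors contains $\kc_w$ and $-\kc_w$. A linear form that is non-negative on $v(\ka)$ thus vanishes on $\kc_w$, and hence on $w^\perp$. So it is a multiple of $\langle w,~\rangle$, necessarily a non-negative one.

ii) Taking $E=k(x)$ gives $\rk(u)>0$. If $\delta\in\Delta_w$ has positive rank, then the central charge of $-\delta$ for $\sigma_{u_0}$ is a negative real number. By (d), $-\delta$ is the Mukai vector of an object of phase one. Hence $\langle u,\delta\rangle>0$.
\end{proof}

Let $\ka':=\ka_{X'}(\exp(B'+i\omega'))$. An equivalence $\Phi:\ka'\cong\ka$ extends to a Fourier--Mukai equivalence, and the extension is unique up to isomorphism. Indeed, an autoequivalence of $\Db(X)$ fixing all $k(x)$ is the tensor product with a line bundle \cite[Cor.\ 5.23]{HFM}, which is trivial if some $\ko(m)\in\ka$ is fixed as well. So $\Phi$ induces a well defined Hodge isometry $\Phi^H$.

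\begin{proposition}\label{Strong}
The map $\Phi\mapsto\Phi^H$ is a bijection from the set of isomorphism classes of equivalences $\ka'\cong\ka$ to the set of Hodge isometries $g:\widetilde H(X',\IZ)\to\widetilde H(X,\IZ)$ with
$$g(w')\in\IR_{>0}\,w\quad\text{and}\quad g(\kk_{w'})=\kk_w.$$
\end{proposition}

\begin{proof}
Since $\Phi^H$ maps $v(\ka')$ onto $v(\ka)$, it satisfies both conditions by Lemma \ref{Intrinsic}.

Conversely, let $g$ be given. After rescaling $\omega'$ we have $g(w')=w$. Pick $u'\in\kk_{w'}$ and put $u:=g(u')$. As $g$ preserves the orientation, it is induced by an equivalence $\Psi$ as in (c). Then $\Psi(\sigma_{u'})$ and $\sigma_u$ are points of $\Stab(X)$ with the same central charge. By (b) we can change $\Psi$, without changing $\Psi^H$, so that they coincide. Then $\Psi(\ka')=\ka$.

Finally, an autoequivalence of $\ka$ acting trivially on cohomology fixes $\sigma_u$. By (b) it is isomorphic to the identity.
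\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
The isometries in the proposition preserve the orientation. Conversely, if $g$ preserves the orientation and $g(w')\in\IR_{>0}w$, then $g(\kk_{w'})$ is a chamber of $\kc_w$. So there is a unique $h\in W_w$ with $hg(\kk_{w'})=\kk_w$. Both assertions now follow from the proposition.
\end{proof}

Without B-fields the criterion resembles Orlov's criterion in terms of the transcendental lattice $T\subset H^2(X,\IZ)$. For a primitive ample class $H$, let $T_H$ be the saturation of $T\oplus\IZ H$ in $H^2(X,\IZ)$.

\begin{corollary}\label{NoB}
Let $H$ and $H'$ be primitive ample classes on $X$ and $X'$. Then $\ka_X(\exp(iH))\cong\ka_{X'}(\exp(iH'))$ if and only if there is a Hodge isometry $T_{H'}\cong T_H$ sending $H'$ to $H$.
\end{corollary}

\begin{proof}
Here $w=(0,H,0)$, so an isometry as in Theorem \ref{ThmB} restricts to one as claimed. Conversely, the orthogonal complement of $T_H$ in $\widetilde H(X,\IZ)$ contains the hyperbolic plane $U=H^0\oplus H^4$. By \cite[Thm.\ 1.14.4]{Nik}, a Hodge isometry $T_{H'}\cong T_H$ therefore extends to the Mukai lattices. If the extension reverses the orientation, compose it with $-{\rm id}_U\oplus{\rm id}_{H^2}$.
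\end{proof}

\section{Lattices with roots: An estimate}

We shall need that few lattices in a definite genus of large determinant contain a root. This is a standard application of Siegel's formula. For an even negative definite lattice $K$, let $K_1,\ldots,K_h$ represent the isometry classes in its genus, and put
$$r(K):=\Big(\sum_j\frac{\#\{\text{roots of }K_j\}}{|\OO(K_j)|}\Big)\Big/\Big(\sum_j\frac1{|\OO(K_j)|}\Big).$$

\begin{lemma}\label{Siegel}
For lattices $K$ of fixed rank $k\geq2$, one has $r(K)\to0$ as $d:=|\det(K)|\to\infty$.
\end{lemma}

\begin{proof}
Write $q(x):=-x^2/2$. Siegel's formula \cite{Si1} reads
$$r(K)=c_k\,d^{-1/2}\prod_p\alpha_p,\qquad\alpha_p=\lim_{m\to\infty}\frac{\#\{x\in K/p^mK~|~q(x)\equiv1~(p^m)\}}{p^{m(k-1)}},$$
where $c_k$ depends only on $k$. Because $\sum x_i\partial_iq=2q$, Hensel's lemma shows that the limit is attained at $m=1$ for odd $p$ and at $m=3$ for $p=2$. Thus $\alpha_2\leq8$. For odd $p$, a line through the origin of $K/pK$ contains at most two solutions, so $\alpha_p\leq2p/(p-1)\leq3$. The primes dividing $2d$ therefore contribute $O(d^\varepsilon)$ for every $\varepsilon>0$.

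For $p\nmid2d$ one has $\alpha_p=1-\psi(p)p^{-k/2}$ if $k$ is even and $\alpha_p=1+\psi(p)p^{-(k-1)/2}$ if $k$ is odd. Here $\psi$ is a real Dirichlet character modulo $8d$. For $k\leq3$ it belongs to an imaginary quadratic field and so is not principal. The product over these primes is bounded for $k\geq4$. For $k=3$ it is at most $L(1,\psi)=O(\log d)$. For $k=2$ it equals $L(1,\psi)^{-1}$, which is $O(d^\varepsilon)$ by \cite{Si2}. Altogether, $r(K)=O(d^{-1/2+2\varepsilon})$.
\end{proof}

\section{FM-partners via one polarization}\label{SectUniv}

Write $\Lambda:=H^2(X,\IZ)$ and $S:=\NS(X)$, and denote $p$-adic completions by an index $p$. Let $\IA$ be the ring of finite adeles of $\IQ$ and put $G:=\OO(S\otimes\IA)$. We let $G$ act as the identity on $T$.

For $g\in G$, let $g\Lambda\subset\Lambda_\IQ$ be the lattice with completions $g_p\Lambda_p$. It is even and unimodular, and it inherits a Hodge structure with transcendental lattice $T$ and algebraic part $gS$. By the surjectivity of the period map and the Global Torelli theorem,
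$$g\Lambda\cong H^2(X_g,\IZ)$$
for a unique K3 surface $X_g$. The stabilizer $\Gamma=\prod\Gamma_p\subset G$ of $\Lambda$ is compact and open, and $\Gamma_p=\OO(S_p)$ for $p\nmid\det(S)$. Clearly $X_g$ depends only on the class of $g$ in $\OO(S_\IQ)\backslash G/\Gamma$.

For a primitive ample class $H$ put
$$K:=H^\perp\subset S\quad\text{and}\quad G_K:=\OO(K\otimes\IA)\subset G.$$
So $G_K$ is the stabilizer of $H$, and $K$ is the orthogonal complement of $T_H$ in $\Lambda$. The first part of the next lemma is an adelic form of the description of partners in \cite{HLOY}.

\begin{lemma}\label{Adelic}
{\rm i)} The Fourier--Mukai partners of $X$ are the surfaces $X_g$ with $g\in G$.

{\rm ii)} A K3 surface $X'$ has an ample class $H'$ with $\ka_{X'}(\exp(iH'))\cong\ka_X(\exp(iH))$ if and only if $X'\cong X_g$ for some $g\in G_K$ such that $gK$ has no roots.
\end{lemma}

\begin{proof}
We begin with ii). For $g\in G_K$, the lattice $T_H$ is primitive in $g\Lambda$ with orthogonal complement $gK$. If $gK$ has no roots, then $H$ lies on no wall of the positive cone of $X_g$. An element of the Weyl group of $X_g$ then maps $\pm H$ to an ample class $H'$, and Corollary \ref{NoB} applies.

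Conversely, we may take $H'$ primitive, and Corollary \ref{NoB} provides a Hodge isometry $T_{H'}\cong T_H$. By Witt's theorem it extends to an isometry $H^2(X',\IQ)\cong\Lambda_\IQ$, which respects the Hodge structures. Let $\Lambda'$ be the image of $H^2(X',\IZ)$. For every $p$, the even unimodular $\IZ_p$-lattices $\Lambda_p$ and $\Lambda'_p$ are isometric and contain $(T_H)_p$ primitively. By Witt's theorem over local rings \cite[Sect.\ 4]{Kn}, there is an isometry $g_p:\Lambda_p\cong\Lambda'_p$ which is the identity on $(T_H)_p$. For almost all $p$ we have $\Lambda_p=\Lambda'_p$ and take $g_p=1$. Then $g\in G_K$ and $\Lambda'=g\Lambda$. Moreover, $gK$ has no roots because $H'$ is ample.

By \cite{Or}, the partners of $X$ are the K3 surfaces whose transcendental lattice is Hodge isometric to $T$. So the same argument, with $T$ in place of $T_H$, proves i).
\end{proof}

Up to automorphisms, $X$ has only finitely many ample classes of given square \cite[Ch.\ 8.4]{HK3}. Hence Theorem \ref{ThmC}, i) follows from

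\begin{proposition}
If $\rho\geq3$, then every primitive ample class $H$ with $H^2$ sufficiently large is universal.
\end{proposition}

\begin{proof}
{\bf i) The partners are governed by a finite group.} Determinant and spinor norm define homomorphisms
$$\theta:\OO(S\otimes\IQ_p)\to\{\pm1\}\times\IQ_p^*/\IQ_p^{*2},$$
under which the reflection $s_x$ maps to $(-1,x^2/2)$. They combine to $\theta:G\to J$, where $J$ is the product of the targets, restricted with respect to the subgroups $\{\pm1\}\times\IZ_p^*/\IZ_p^{*2}$. Consider the induced homomorphism
$$\chi:G\to C:=J/\theta(\OO(S_\IQ))\theta(\Gamma).$$
For $p\nmid2\det(S)$ one has $\theta(\Gamma_p)=\{\pm1\}\times\IZ_p^*/\IZ_p^{*2}$. Since $S$ is indefinite of rank $\geq3$, every element of $\IQ^*$ is a spinor norm from $\SO(S_\IQ)$. See \cite[92:5, 101:8]{OM}. Hence $C$ is finite. Note that it does not depend on $H$.

By strong approximation \cite[104:4]{OM}, $\ker(\theta)\subset\OO(S_\IQ)\cdot g\Gamma g^{-1}$ for every $g\in G$. If $\chi(h)=\chi(g)$, then $ah\gamma g^{-1}\in\ker(\theta)$ for some $a\in\OO(S_\IQ)$ and $\gamma\in\Gamma$, and so $h\in\OO(S_\IQ)g\Gamma$. Thus $X_g$ depends only on $\chi(g)$.

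\smallskip

{\bf ii) The restriction $\chi:G_K\to C$ is surjective.} Using reflections, the determinant of an element of $G_K$ can be prescribed at every prime. So it suffices to show that $\IQ^*$ and the spinor norms from $\SO(K\otimes\IA)$ generate $\IA^*$. If $\rk(K)\geq3$, the spinor norms alone do \cite[91:6, 92:5]{OM}.

If $\rk(K)=2$, the spinor norms are the norms of the finite ideles of $E:=\IQ(\sqrt{-\det(K)})$. This field is imaginary, as $K$ is definite. By class field theory, $\IQ^*$ and the norms from $E$ generate a subgroup of index two in the full idele group of $\IQ$. It does not contain the idele which is $-1$ at infinity and $1$ elsewhere. Hence this subgroup projects onto $\IA^*$.

\smallskip

{\bf iii) Avoiding roots.} The quotient $Y:=\OO(K_\IQ)\backslash G_K$ is compact and carries a $G_K$-invariant probability measure. The map $g\mapsto gK$ sends $Y$ onto the set of classes in the genus of $K$, and the fibre over $K_j$ has measure proportional to $1/|\OO(K_j)|$. So the set of $g\in Y$ for which $gK$ has a root has measure at most $r(K)$.

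On the other hand, $\chi$ descends to $Y$. By ii) its fibres are permuted transitively by $G_K$, so each has measure $1/|C|$. If $r(K)<1/|C|$, every fibre therefore contains a $g$ such that $gK$ has no roots. By i) and Lemma \ref{Adelic}, $H$ is then universal.

Finally, write $(H.S)=n\IZ$. As $H$ is primitive, $n$ divides $\det(S)$, and
$$|\det(K)|=\frac{H^2\,|\det(S)|}{n^2}\geq\frac{H^2}{|\det(S)|}.$$
Lemma \ref{Siegel} now gives $r(K)<1/|C|$ for $H^2\gg0$.
\end{proof}

In rank two strong approximation fails, and we choose $H$ to fit the partners instead.

\begin{proposition}
If $\rho=2$, then every non-empty open subcone of the ample cone contains a universal class.
\end{proposition}

\begin{proof}
Let $X_1,\ldots,X_h$ be the partners of $X$. Fix $D\in S$ with $D^2\ne0$ and let $\Sigma_0$ be the set of primes dividing $2\det(S)$. We first construct finite sets of primes $\Sigma_1,\ldots,\Sigma_h$, with $\Sigma_0,\ldots,\Sigma_h$ pairwise disjoint, and elements $g_j\in G$ with $X_j\cong X_{g_j}$ such that
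\begin{itemize}
\item[$\bullet$] $g_{j,p}\in\{1,s_D\}$ for $p\in\Sigma_0$,
\item[$\bullet$] $g_{j,p}$ is a reflection $s_{\ell_p}$, with $\ell_p\in S\otimes\IQ_p$, for $p\in\Sigma_j$, and
\item[$\bullet$] $g_{j,p}=1$ for all other $p$.
\end{itemize}

Suppose $\Sigma:=\Sigma_0\cup\ldots\cup\Sigma_{j-1}$ has been constructed, and write $X_j\cong X_g$. For $p\notin\Sigma_0$ the group $\Gamma_p$ contains a reflection, so we may assume $\det(g_p)=1$ for these $p$. For $p\in\Sigma$, let $e_p\in\{1,s_D\}$ have the same determinant as $g_p$. By weak approximation \cite[101:7]{OM}, there is an $a\in\SO(S_\IQ)$ with $ag_p\in e_p\Gamma_p$ for all $p\in\Sigma$. Let $\Sigma_j$ be the finite set of $p\notin\Sigma$ with $ag_p\notin\Gamma_p$. Multiplying $ag$ by an element of $\Gamma$, we make its components equal to $e_p$ on $\Sigma$, of determinant $-1$ on $\Sigma_j$, and trivial elsewhere. An isometry of a plane of determinant $-1$ is a reflection, so this is the required $g_j$.

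The lines orthogonal to the classes in the given cone form an open subset of $\IP(S_\IR)$. By weak approximation on $\IP^1$ there is a primitive $\ell\in S$ spanning such a line, which is $p$-adically so close to the line of $D$, respectively $\ell_p$, that
$$s_\ell\Gamma_p=s_D\Gamma_p\text{ for }p\in\Sigma_0,\qquad s_\ell\Gamma_p=s_{\ell_p}\Gamma_p\text{ for }p\in\Sigma_1\cup\ldots\cup\Sigma_h.$$
Let $H$ be the primitive ample class orthogonal to $\ell$. Then $K=\IZ\ell$ and $G_K=\prod_p\{1,s_\ell\}$, so $g_j\in G_K\Gamma$ for all $j$. For $g\in G_K$ one has $gK=K$, which has no roots. Conclude by Lemma \ref{Adelic}.
\end{proof}

\section{Polarizations that are not universal}\label{SectEx}

\begin{proof}[Proof of Theorem \ref{ThmC}, {\rm iii)}]
For $\rho=1$ one has $K=0$, so the first assertion follows from Lemma \ref{Adelic}, ii). Now let $B$ be arbitrary and let $g$ be as in Theorem \ref{ThmB}. Then $v:=g(0,0,1)$ is a primitive isotropic vector in $w^\perp\cap N$, and $X'$ is determined by the Hodge structure $H^2(X',\IZ)\cong v^\perp/\IZ v$. But $w^\perp\subset N_\IR$ has signature $(1,1)$ and contains only two isotropic lines.
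\end{proof}

A K3 surface of Picard number one and degree $2n>2$ has $2^{\tau-1}$ partners, where $\tau$ is the number of primes dividing $n$ \cite{Og}. So for $\tau\geq3$ no category $\ka_X(\exp(B+i\omega))$ is of this same form on all partners. By Theorem \ref{ThmA}, ii) the obstruction disappears once the phase of the points is left free.

For the two examples below, recall that every even lattice of signature $(1,\rho-1)$ with $\rho\leq10$ is the N\'eron--Severi lattice of a K3 surface \cite[Ch.\ 14.3]{HK3}.

\begin{example}
{\it For $\rho=2$ there can be non-universal primitive ample classes of arbitrarily large degree.}

The binary quadratic forms of discriminant $229$ fall into three proper classes, which make up one genus. Only the principal class represents $-1$. Choose $X$ such that the form $x^2/2$ on $S$ is not principal. Then $S$ has no roots, so the ample cone is the positive cone. For some $g\in G$ the lattice $gS$ is principal, so $X$ has a non-trivial partner.

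A primitive indefinite binary form of non-square discriminant represents infinitely many primes. So there are infinitely many primes $n$ with $\ell^2=-2n$ for some $\ell\in S$. Let $H$ be the primitive ample class orthogonal to $\ell$. Then $K=\IZ\ell$ and $H^2\geq2n/229$. Since $s_\ell\in\Gamma_p$ for all $p\ne n$, one has $G_K\subset\Gamma\cup s_\ell\Gamma$. Hence $X_g\cong X$ for all $g\in G_K$, and $H$ is not universal.
\end{example}

\begin{example}
{\it For $\rho=3$ not every ample class need be universal.}

Let $K=\IZ^2$ with $(x,y)^2=-2(2x^2+2xy+9y^2)$, and choose $X$ with $S=\IZ H\oplus K$ and $H^2=34$. As $K$ has no roots, we may assume that $H$ is ample.

The genus of $2x^2+2xy+9y^2$ contains just one other class, that of $x^2+17y^2$, and this represents $1$. So if $g\in G_K$ and $gK$ has no roots, then $gK\cong K$. The discriminant group of $K$ is $(\IZ/2)^2\oplus\IZ/17$, and its quadratic form takes the values $-1,-1/2,-1/2$ modulo $2$ on the elements of order two. Its orthogonal group thus has order four. It is generated by the images of $-{\rm id}$ and $(x,y)\mapsto(-x-y,y)$ in $\OO(K)$. Hence any two even unimodular overlattices of $T_H\oplus K$ in which both summands are primitive are related by an isometry that is the identity on $T_H$. Therefore $X_g\cong X$.

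By Lemma \ref{Adelic} it remains to find a non-trivial partner. With ${\rm sn}$ the spinor norm and $(~,~)_p$ the Hilbert symbol, consider the character
$$\eta:G\to\{\pm1\},\qquad\eta(g):=\prod_p({\rm sn}(g_p),17)_p.$$
It is trivial on $\OO(S_\IQ)$ by Hilbert reciprocity. It is trivial on $\Gamma_2$, because $17$ is a square in $\IQ_2$, and on $\Gamma_p$ for $p\nmid34$, because there the spinor norms are units.

For $p=17$ let $e:=(1,0)\in K$. Then $S_{17}=\IZ_{17}e\oplus M(17)$ with $M$ unimodular. The reflection $s_e$ lies in $\Gamma_{17}$ and has spinor norm $-2$, which is a square in $\IQ_{17}$. Every element of $\Gamma_{17}$ acts trivially on $S_{17}^*/S_{17}$. After multiplying it by $s_e$ if necessary, it also acts trivially on the line $S_{17}/17S_{17}^*$. It is then unipotent modulo $17$, so it lies in a pro-$17$ group and has trivial spinor norm. Thus $\eta$ is trivial on $\Gamma$.

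Since $(3,17)_3=-1$, there is a $g\in G$ with $\eta(g)=-1$. As $T$ has odd rank, its only Hodge isometries are $\pm{\rm id}$ \cite[Cor.\ 3.3.5]{HK3}. An isomorphism $X_g\cong X$ would therefore force $g\in\OO(S_\IQ)\Gamma$, which is impossible. So $X_g$ is a non-trivial partner, and $H$ is not universal.
\end{example}

\end{document}
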